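\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\A{\mathbb{A}}
\def\s{\mathbf{s}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Criteria for Cuspidal Theta Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedberg and Ginzburg showed that if the $r$-fold cover of $GL_n$, $n\ge 2$, has a cuspidal theta
representation attached to a character $\chi$, then $n$ divides $r$, $n$ is determined by $r$ and $\chi$, and
$\chi$ is not an $r$-th power. We give a short proof that uses no unipotent orbits, root exchange or trace formula.
The first assertion comes from applying weak approximation to a residue of an Eisenstein series.
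The other two come from a single pole of an intertwining operator.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{setup}

Fix an integer $r\ge2$ and a number field $F$ with $r$ distinct $r$-th roots of unity, and write $\A$ for its adele ring.
We work with the $r$-fold covers $GL_n^{(r)}(\A)$ of Kazhdan and Patterson \cite{K-P}, defined locally by the block-compatible
cocycle of \cite{B-L-S} and globally as in \cite{Tak1}. The twisting parameter $c$ of \cite{K-P} is arbitrary but fixed.
All representations of covering groups are genuine. We regard $GL_n(F)$ and the upper unipotent matrices as subgroups
of the cover in the usual way.

Let $\chi$ be a character of $F^\times\backslash\A^\times$, and let $\nu\nmid r$ be a finite place at which $\chi$ is unramified.
For $\lambda\in\mathbb{C}^n$, extend the character
\begin{equation}\label{char}
(\diag(a_1^r,\ldots,a_n^r),\zeta)\longmapsto \zeta\prod_i\chi_\nu(a_i)|a_i|^{\lambda_i}
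\end{equation}
trivially across the upper unipotent matrices, and let $I(\lambda)$ be its normalized induction to $GL_n^{(r)}(F_\nu)$.
This is a finite direct sum of principal series. Put
$\rho_n=(\frac{n-1}{2},\frac{n-3}{2},\ldots,\frac{1-n}{2})$. The local theta representation $\Theta_{n,\chi_\nu}^{(r)}$
is an irreducible unramified subrepresentation of $I(-\rho_n)$; we allow any central character compatible with \eqref{char}.
In unnormalized terms, the inducing character is $\chi_\nu^{1/r}\delta_{B_n}^{(r-1)/2r}$, as in \cite{F-G}.

\begin{definition}\label{def1}
A cuspidal theta representation $\Theta_{n,\chi}^{(r)}$ is an irreducible cuspidal automorphic representation of
$GL_n^{(r)}(\A)$ whose component at almost every place $\nu$ is $\Theta_{n,\chi_\nu}^{(r)}$.
\end{definition}

For $n=2$ these representations were classified by Flicker \cite{F} by means of the trace formula; see also Gelbart and
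Piatetski-Shapiro \cite{G-PS} for the double cover. For $n=r=3$, examples were obtained from the converse theorem by Patterson and
Piatetski-Shapiro \cite{P-PS}. In general one has the following necessary conditions, due to Friedberg and Ginzburg \cite{F-G}.

\begin{theorem}\label{th1}
Suppose that a cuspidal theta representation $\Theta_{n,\chi}^{(r)}$ exists for some $n\ge2$. Then

(i)~$n$ divides $r$;

(ii)~there is no cuspidal theta representation $\Theta_{m,\chi}^{(r)}$ with $m\ne n$;

(iii)~$\chi$ is not the $r$-th power of a character of $F^\times\backslash\A^\times$.
\end{theorem}

The proof in \cite{F-G}, which is the only earlier one known to us, constructs a residual representation for each of the three
parts. It determines the unipotent orbit of each, and then reaches a contradiction by further Fourier expansions and root exchanges.
Part (iii) also relies on \cite{F}. We keep the starting point of \cite{F-G}, the Eisenstein series induced from
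cuspidal theta representations (see also Suzuki \cite{S}), and replace the rest by two observations.

The first is that an Eisenstein series induced from cusp forms on $GL_n\times GL_m$, $m\ne n$, has no pole in the right half-plane,
whereas two cuspidal theta representations with the same $\chi$ would produce one. This is a direct form of the asymmetry between a
parabolic subgroup and its associate that is exploited in \cite{F-G}. It gives (ii), and the case $m=1$ gives (iii).

The second is that an automorphic theta representation on $GL_N^{(r)}(\A)$, $N>r$, must have a nonzero constant term of type $(k,N-k)$
for some $k$ with $r\le k<N$. For a residue built from copies of $\Theta_{n,\chi}^{(r)}$, such a $k$ is a multiple of $n$.
Taking for $N$ the least multiple of $n$ with $N\ge r$ gives (i). To prove the observation we combine the Fourier expansion of
Piatetski-Shapiro and Shalika \cite{Sh} with weak approximation. This way of passing from global to local vanishing
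goes back to Howe's work on rank \cite{H}; see also \cite{K-S, B-S}. The local functionals that appear are those behind the derivatives of
Bernstein and Zelevinsky \cite{B-Z}. Closely related local and global coefficients of the theta representations of \cite{K-P}
were determined by Cai \cite{C}.

Section~\ref{residue} lists the standard facts we use and constructs the pole and the residue. The three parts of the Theorem are
proved in Sections~\ref{divide}, \ref{unique} and \ref{charsec}. No result of \cite{F-G} is used. Twisting by $|\det|^t$ replaces $\chi$
by $\chi|\cdot|^{rt}$, so we assume from now on that $\chi$ is unitary.

\section{Poles and Residues of Eisenstein Series}\label{residue}

We begin with the local facts, at a place $\nu$ as above. Say that a representation has \emph{type} $\lambda$ if it embeds in a
finite direct sum of copies of $I(\lambda)$. For a scalar $a$, write $a-\rho_N$ for $(a,\ldots,a)-\rho_N$. The irreducible
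representations of type $a-\rho_N$ are called \emph{exceptional}. We take the following from \cite{K-P}.

\begin{enumerate}
\item[(K1)] The set of irreducible subquotients of $I(\lambda)$ is unchanged when the entries of $\lambda$ are permuted.
An irreducible unramified subquotient of $I(-\rho_N)$ has type $-\rho_N$, and has no other type $\lambda\in\mathbb{R}^N$
(Section I.2, especially Theorem I.2.9, which gives its Jacquet module).
\item[(K2)] An exceptional representation of $GL_N^{(r)}(F_\nu)$ has a nonzero Whittaker functional if and only if $N\le r$
(Theorem I.3.5).
\item[(K3)] Given $m$, for almost all $\nu$ there is a unitary unramified representation of type $-\rho_m$. Namely, take the
local component of the square-integrable residual theta representation (Theorem II.2.1) and twist it by an unramified
$r$-th root of $\chi_\nu$.
\end{enumerate}

Let $N=n_1+\cdots+n_l$, and let $P=MU_{n_1,\ldots,n_l}$ be the standard parabolic subgroup of $GL_N$ with
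$M=GL_{n_1}\times\cdots\times GL_{n_l}$. The blocks of $M^{(r)}(F_\nu)$ need not commute, but their subgroups of elements whose
determinant is an $r$-th power do. Given representations $\sigma_i$ of the blocks, restrict them to these subgroups,
take the tensor product, and induce it to a representation $\sigma_1\boxtimes\cdots\boxtimes\sigma_l$ of $M^{(r)}(F_\nu)$.
Let $\sigma_1\times\cdots\times\sigma_l$ be its normalized parabolic induction. It is unitary if the $\sigma_i$ are, and it
has a nonzero unramified vector if they do. If each $\sigma_i$ has type $\lambda^i$, then by induction in stages it has type
$(\lambda^1,\ldots,\lambda^l)$.

Now suppose that $\pi_i=\Theta_{n_i,\chi}^{(r)}$, $1\le i\le l$, are cuspidal theta representations. We allow $n_i=1$, in which case
cuspidality is no condition. By Takeda (\cite{Tak1}, Main Theorem, whose technical hypothesis is removed in \cite{Tak2}), there is an irreducible
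unitary cuspidal representation $\tau$ of $M^{(r)}(\A)$ whose local components are metaplectic tensor products in the sense of
Mezo \cite{Me}. In particular, $\tau_\nu$ is a summand of $\pi_{1,\nu}\boxtimes\cdots\boxtimes\pi_{l,\nu}$. So for almost all $\nu$, it embeds in the
representation of $M^{(r)}(F_\nu)$ induced from \eqref{char} with $\lambda=(-\rho_{n_1},\ldots,-\rho_{n_l})$.
This is all we use about the components of $\tau$, and it persists when the blocks are permuted.

For $\s\in\mathbb{C}^l$ put $\tau_\s=\tau\otimes\prod_i|\det g_i|^{s_i/r}$. At almost all places the representation $\Ind\tau_\s$
of $GL_N^{(r)}(\A)$ has type
$$\lambda(\s)=(s_1-\rho_{n_1},\ldots,s_l-\rho_{n_l}).$$
Let $E(f,\s)$ be the Eisenstein series attached to a standard $K$-finite section $f$. For a permutation $w$ of the blocks, let
$A_w(\s):\Ind\tau_\s\to\Ind w(\tau_\s)$ be the global intertwining operator. We take the following from M\oe glin and Waldspurger
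\cite{M-W}, who treat covering groups throughout.

\begin{enumerate}
\item[(E1)] Let $w$ interchange blocks $i$ and $i+1$. In the compact picture, $A_w(\s)$ depends only on $s=s_i-s_{i+1}$. Suppose that it has a pole at
a point $s>0$. Then $n_i=n_{i+1}$ and the pole is simple. Moreover, on the Levi subgroup obtained by merging the two blocks, the
Eisenstein series with $\s=(0,\ldots,\frac s2,-\frac s2,\ldots,0)$ has a nonzero square-integrable residue, whose constant term is given by
the residue of $A_w$ (I.4.11, IV.1.11, IV.3.11--12).
\item[(E2)] In general, $A_w(\s)$ is a product of operators as in (E1), attached to Weyl conjugates of $\tau$. There is one factor for each
pair $i<j$ with $w(i)>w(j)$, and it is evaluated at $s=s_i-s_j$ (IV.1.10, IV.4.1).
\item[(E3)] Let all $n_i$ equal $n$. The constant term of $E(f,\s)$ along $U_{k,N-k}$ is zero unless $n\mid k$, and its constant term along $P$ is
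$\sum_wA_w(\s)f$. The series and its residues have cuspidal components only along $P$, so they are determined by their constant terms along $P$
(I.3.4, II.1.7, IV.1.9).
\end{enumerate}

Let $w_0$ reverse the order of the blocks. Define $\s^0$ by
$$s^0_i-s^0_{i+1}=\frac{n_i+n_{i+1}}{2},\qquad \sum_i n_is_i^0=0.$$
This is the point at which $w_0\lambda(\s^0)=-\rho_N$. We restrict everything to the line $\s=z\s^0$, which meets the region of convergence.

\begin{proposition}\label{pole}
For some $f$, the function $A_{w_0}(z\s^0)f$ has a pole of order at least $l-1$ at $z=1$.
\end{proposition}

\begin{proof}
Let $S$ be a large finite set of places and let $f=\otimes f_\nu$ be unramified outside $S$. By the Gindikin-Karpelevich formula
(\cite{K-P}, Proposition I.2.4), the places outside $S$ contribute the normalized unramified vector times
$$\prod_{a<b}\frac{\zeta_F^S(\lambda_a-\lambda_b)}{\zeta_F^S(\lambda_a-\lambda_b+1)},\qquad \lambda=\lambda(z\s^0),$$
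where $a$ and $b$ run over indices in different blocks. At $z=1$ these differences $\lambda_a-\lambda_b$ are positive integers, and
exactly $l-1$ of them equal $1$. So the product has a pole of order $l-1$.

The places in $S$ cannot cancel this pole for all $f$, for the usual reason. The local operators are meromorphic on smooth sections
(\cite{L}; \cite{W}, Section 10.1). If $f_\nu$ has compact support modulo $P$ inside the open Bruhat cell, then the value of its intertwining
integral at the identity is entire in $z$, and $f_\nu$ may be chosen to make this value nonzero at $z=1$. Hence the local operator does not vanish at $z=1$.
Its leading Laurent coefficient is continuous, so is nonzero on some $K$-finite vector.
\end{proof}

For the rest of this section, all $n_i$ equal $n$, so that $s_i^0-s_j^0=(j-i)n$. To control the residue we must check that
the ramified places create no unwanted poles. We use a device familiar from the study of the unitary dual, as in Tadi\'c \cite{T}: multiply by a
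known unitary representation and appeal to semisimplicity.

\begin{lemma}\label{nopole}
The operator in {\rm (E1)} is holomorphic at every integer $s>n$.
\end{lemma}

\begin{proof}
Suppose that it has a pole at $s=n+m$ with $m\ge1$. Take a nonzero residue as in (E1), and a place $\nu$ outside a sufficiently large finite set.
The translates of the residue under the block $GL_{2n}^{(r)}(F_\nu)$ span a unitary representation $\sigma$ with a nonzero unramified vector.
Taking the constant term shows that $\sigma$ has type $(-\frac s2-\rho_n,\frac s2-\rho_n)$. Let $\theta$ be the representation in (K3).
Then $\sigma\times\theta$ is unitary of finite length, hence semisimple. So it has an irreducible unramified subrepresentation, of type
$$\left(-\tfrac s2-\rho_n,\ \tfrac s2-\rho_n,\ -\rho_m\right).$$
Interchanging the last two blocks of this vector gives $-\rho_{2n+m}$. Thus the vector is a nontrivial rearrangement of $-\rho_{2n+m}$,
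contrary to (K1).
\end{proof}

\begin{proposition}\label{res}
Suppose that a cuspidal $\Theta_{n,\chi}^{(r)}$ exists, and let $N=ln$ with $l\ge1$. For almost all $\nu$ there is a space $V$ of automorphic forms on
$GL_N^{(r)}(\A)$ which is an exceptional representation of $GL_N^{(r)}(F_\nu)$ under right translation, and on which the constant term along $U_{k,N-k}$
vanishes whenever $n\nmid k$.
\end{proposition}

\begin{proof}
By (E1), (E2) and Lemma~\ref{nopole}, the order of the pole of $A_w(z\s^0)$ at $z=1$ is at most the number of $i$ with $w(i)>w(i+1)$.
This number is $l-1$ for $w=w_0$ and is smaller for every other $w$. Take $f$ as in Proposition~\ref{pole}. By (E3), the limit
$$\varphi=\lim_{z\to1}(z-1)^{l-1}E(f,z\s^0)$$
exists and is nonzero, and only $w_0$ contributes to its constant term along $P$. Hence the translates of $\varphi$ under $GL_N^{(r)}(F_\nu)$
span a representation of type $w_0\lambda(\s^0)=-\rho_N$. Let $V$ be an irreducible subrepresentation. The required constant terms vanish by (E3).
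\end{proof}

\section{The Divisibility Condition}\label{divide}

Fix a nontrivial character $\psi$ of $F\backslash\A$. For an upper unipotent matrix $u$ in $GL_N$, put $\psi(u)=\psi(\sum_i u_{i,i+1})$.
For $1\le k\le N$, let $R_k$ be the group of upper unipotent matrices that agree with the identity outside their first $k-1$ rows.
For an automorphic form $\varphi$ on $GL_N^{(r)}(\A)$, set
$$W_k\varphi(g)=\int\limits_{R_k(F)\backslash R_k(\A)}\varphi(ug)\,\psi^{-1}(u)\,du.$$
Thus $W_1\varphi=\varphi$, and $W_N\varphi$ is the Whittaker coefficient.

Let $k<N$. For a row vector $y$ of length $N-k$, let $x(y)=I_N+\sum_j y_je_{k,k+j}$, where the $e_{i,j}$ are the elementary matrices.
The matrices $x(y)$ normalize $R_k$ and preserve its character, and together with $R_k$ they generate $R_{k+1}$. Expanding in $y$ gives
\begin{equation}\label{fourier}
W_k\varphi(x(y)g)=C_k\varphi(g)+\sum_{0\ne\xi\in F^{N-k}}\psi(y\xi)\,W_{k+1}\varphi(\gamma_\xi^{-1}g).
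\end{equation}
Here $\xi$ is a column vector, and $\gamma_\xi=\diag(I_k,h)$ for any $h\in GL_{N-k}(F)$ with first column $\xi$. Indeed, $W_k\varphi$ is left
invariant under $\gamma_\xi$, and $\gamma_\xi^{-1}x(y)\gamma_\xi=x(yh)$. The zeroth coefficient $C_k\varphi$ contains the constant term of
$\varphi$ along $U_{k,N-k}$ as an inner integration.

\begin{lemma}\label{locglob}
Let $\nu$ be a finite place and $1\le d\le N$. Let $V$ be a space of automorphic forms on $GL_N^{(r)}(\A)$ that is stable under $GL_N^{(r)}(F_\nu)$, and suppose that
$W_d$ vanishes on $V$. If $\Lambda$ is a linear form on $V$ such that $\Lambda(u\cdot\varphi)=\psi(u)\Lambda(\varphi)$ for all $u\in R_d(F_\nu)$ and $\varphi\in V$,
then $\Lambda=0$.
\end{lemma}

\begin{proof}
Let $H\subset GL_N^{(r)}(\A)$ be the inverse image of the matrices whose component at $\nu$ is the identity. It commutes with $GL_N^{(r)}(F_\nu)$.
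Suppose that $\Lambda\ne0$, and let $k\ge0$ be minimal such that some $\varphi\in V$ satisfies
$$\Lambda(\varphi)\ne0,\qquad W_{k+1}\varphi=0\ \text{ on } H.$$
By hypothesis $k<d$. Since $GL_N(F)$ is dense in $GL_N(F_\nu)$, an automorphic form that vanishes on $H$ is zero. Hence $k\ge1$.

For a compact open subgroup $Y$ of $F_\nu^{N-k}$, put
$$\varphi'=\frac{1}{\text{vol}(Y)}\int_Y\psi^{-1}(y_1)\;x(y)\cdot\varphi\;dy.$$
This is a finite sum, so $\varphi'\in V$. As $x(Y)\subset R_d(F_\nu)$, we have $\Lambda(\varphi')=\Lambda(\varphi)\ne0$.
Let $e$ be the column vector with entries $1,0,\ldots,0$. Any $g\in H$ commutes with $x(Y)$, so for large $Y$, \eqref{fourier} gives
$$W_k\varphi'(g)=\sum_\xi W_{k+1}\varphi(\gamma_\xi^{-1}g),$$
where $\xi$ runs over the vectors for which $y\mapsto\psi(y(\xi-e))$ is trivial on $Y$.

By enlarging $Y$ we can force all these $\xi$ into any given $\nu$-adic neighborhood of $e$. In the definition of $\gamma_\xi$, take $h$ to be the identity matrix
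with its first column replaced by $\xi$. Then all the $\gamma_\xi$ are close to the identity at $\nu$. So for $Y$ large enough we may write
$\gamma_\xi^{-1}g=g'\kappa$, where $g'\in H$ and $\kappa\in GL_N^{(r)}(F_\nu)$ fixes $\varphi$. Each term of the sum is then
$W_{k+1}\varphi(g')=0$. Thus $W_k\varphi'=0$ on $H$, which contradicts the minimality of $k$.
\end{proof}

Part (i) of Theorem~\ref{th1} is the following statement.

\begin{proposition}\label{div}
If a cuspidal $\Theta_{n,\chi}^{(r)}$ exists, then $n$ divides $r$.
\end{proposition}

\begin{proof}
Let $N$ be the least multiple of $n$ with $N\ge r$, and suppose that $N>r$. Take $\nu$ and $V$ as in Proposition~\ref{res}.
By (K2), $V$ has no local Whittaker functional, so $W_N$ vanishes on $V$. No integer $k$ with $r\le k<N$ is divisible by $n$, so $C_k$ vanishes on $V$
for these $k$. Applying \eqref{fourier} for $k=N-1,\ldots,r$ in turn, we find that $W_r$ vanishes on $V$.

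Now embed $V$ in $I(-\rho_N)$, and restrict functions to the upper left block $GL_r^{(r)}(F_\nu)$. This gives a nonzero map from $V$ to
$I(a-\rho_r)$, for some real $a$, which is equivariant for the block and invariant under $U_{r,N-r}(F_\nu)$. Its image contains an exceptional
representation of $GL_r^{(r)}(F_\nu)$. By (K2) and the exactness of the twisted Jacquet functor, the image has a nonzero Whittaker functional.
The pullback of this functional to $V$ is nonzero and transforms by $\psi$ under $R_r(F_\nu)$. This contradicts Lemma~\ref{locglob} with $d=r$. Hence $N=r$.
\end{proof}

\section{The Uniqueness of the Rank}\label{unique}

Part (ii) of Theorem~\ref{th1} needs only Proposition~\ref{pole}. We prove it with rank one allowed.

\begin{proposition}\label{uniq}
Let $m,n\ge1$. If cuspidal theta representations $\Theta_{n,\chi}^{(r)}$ and $\Theta_{m,\chi}^{(r)}$ both exist, then $m=n$.
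\end{proposition}

\begin{proof}
Apply Proposition~\ref{pole} with $l=2$ and $(n_1,n_2)=(n,m)$. The operator that interchanges the two blocks has a pole at $s=(n+m)/2>0$.
By (E1), $m=n$.
\end{proof}

We recall why the part of (E1) used here holds. When $m\ne n$ the parabolic subgroup is not self-associate, so the Maass-Selberg relation has no cross terms.
For $s>0$ and a suitably scaled truncation parameter $T$, the squared norm of the truncated Eisenstein series is then a positive multiple of
$e^{sT}\|f\|^2-e^{-sT}\|A_{w_0}(\s)f\|^2$. Since this is nonnegative, $A_{w_0}(\s)f$ is locally bounded.

\section{The Condition on $\chi$}\label{charsec}

Finally, suppose that $\chi=\chi_1^r$. The group $GL_1^{(r)}(\A)$ is defined by the $c$-th power of the Hilbert symbol. By Hilbert reciprocity, this cocycle is
trivial on the closed cocompact subgroup $F^\times(\A^\times)^r$. Induce the character $(a,\zeta)\mapsto\zeta\chi_1(a)$ from the inverse image of this subgroup
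to $GL_1^{(r)}(\A)$, and take an irreducible summand. It is an automorphic representation on which $(a^r,1)$ acts by $\chi_1(a^r)=\chi(a)$.
It is therefore a cuspidal theta representation $\Theta_{1,\chi}^{(r)}$. By Proposition~\ref{uniq}, there is no cuspidal $\Theta_{n,\chi}^{(r)}$ with $n\ge2$.
This proves part (iii) and completes the proof of Theorem~\ref{th1}.

\end{document}
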